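\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Extinction time of a finite population tracking a moving optimum: a Hamilton-Jacobi approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an individual-based model with logistic competition and carrying capacity $K$, in which a real trait undergoes mutations of size $1/\log K$ and the optimal trait moves at constant speed. For a general unimodal fitness landscape, we determine the order of the extinction time in terms of an explicit action $V_*$ of the stationary Hamilton-Jacobi equation. If $V_*>1$, the population dies out in a time $O(\log K)$, although the deterministic theory predicts persistence. If $V_*<1$, an initially adapted population lives for a time $\exp(K^{1-V_*+o(1)})$. We then describe the surviving population, under a condition satisfied by strictly concave landscapes. At all times much larger than $\log K$ and below the scale of the lifetime, its size converges to an explicit limit, and the exponents of its subpopulations converge to a solution of a constrained Hamilton-Jacobi equation with cut-off. The main tool is a correlation inequality, valid down to a single individual, which shows that demographic noise can only hold back the front of the population.
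\end{abstract}

\section{Introduction}

Can a finite population keep up with a changing environment, and for how long? We answer both questions for an individual-based model with competition, in the scaling of the Hamilton-Jacobi approach to evolution.\\

That approach \cite{DJMP,BMP} describes a population with small mutations through the logarithm of its density. It starts from deterministic equations, whose solutions are positive everywhere, so its predictions may rest on subpopulations of far less than one individual. Survival thresholds were added to the equations in \cite{PG,MBPS} to correct this. Cut-offs play the same role in the physics of fronts \cite{TLK,BD}.\\

A derivation from a stochastic model was first given in \cite{CMMT}, for a supercritical branching process. Jeddi \cite{Jed} weakened the assumptions and treated the critical and subcritical cases, where a cut-off appears. Growth rates that change sign were then handled in \cite{CMMT2} by large deviations. These works concern populations without competition, on time intervals of length $O(\log K)$. They do not decide whether a regulated population persists. See also \cite{DST} for logarithmic profiles in a discrete-time model of fixed size.\\

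The classical setting for persistence is the moving optimum model \cite{LL,BL}. For an infinite asexual population with small mutations, the Hamilton-Jacobi approach predicts an equilibrium size $\lambda$, equal to the maximal growth rate minus a lag load \cite{Gar}. All individuals then descend from ancestors carrying the optimal trait \cite{FGP,CHMT}. Hall, Forien, Osmond and Calvez \cite{HFOC} recently observed in simulations that finite populations lose these ancestors and collapse well before $\lambda$ vanishes. For quadratic selection, they explained this with a heuristic cut-off in a diffusion approximation, and they left the analysis of the stochastic model open.\\

Without mutation, the lifetime of a logistic population is exponential in $K$ \cite{CCM}; see \cite{BSR} for metastability in a competitive model with many phenotypes. For Muller's ratchet, it is an old idea that the time scale of a loss is governed by the size of the fittest class \cite{Hai,EPW}, and this has been made rigorous for tournament selection \cite{IGSW}. Our answer is of this kind. Here, however, there is no fittest class given in advance, and competition destroys both the branching property and monotonicity: the fittest individuals are killed by the crowd of their own descendants.

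\paragraph{First part:} To each population size $\rho K$ with $\rho\in[0,\lambda]$ we associate an explicit action $V(\rho)$, and we set $V_*=\min V$. Theorem \ref{thm:main} states that the extinction time $\tau_K$ of an initially adapted population satisfies
\[
\frac{\log\log(3+\tau_K)}{\log K}\longrightarrow(1-V_*)_+\quad\text{in probability},
\]
and that $\tau_K=O(\log K)$ if $V_*>1$. The criterion for persistence is thus $V_*<1$, which is stronger than $\lambda>0$. The landscape is only assumed continuous and unimodal. The theorem covers the individual-based model of \cite{HFOC} and the lattice mutations of \cite{CMMT,Jed}. To our knowledge, neither the threshold nor the exponent has been established before.

Both bounds come from ratios of exponentially weighted sums over the population, in which competition cancels to first order. For the lower bound we raise such ratios to a power $K^\gamma$. For the upper bound we must control the front of the population, where no law of large numbers holds. We show that the stochastic corrections there have a sign (Lemma \ref{lem:noise}).

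\paragraph{Second part:} When $V_*<1$, Theorem \ref{thm:profile} gives the size of the surviving population, its lag, and the exponents of all its subpopulations. It holds at all times $t_K$ with $\log K\ll t_K\le\exp(K^\gamma)$, where $\gamma<1-V_*$. When $V(\lambda)>1$, the optimal trait is absent and the size $\bar\rho<\lambda$ solves $V(\bar\rho)=1$. This proves, at leading order and without diffusion approximation, the picture proposed in \cite{HFOC}.\\

Section 2 introduces the model and the action $V$. Section 3 deals with the extinction time and Section 4 with the surviving population. The appendices contain the routine estimates.

\section{Model and motivation}

Let $\eps=1/\log K$. The optimal trait at time $t$ is $c\eps t$. We describe an individual by its \emph{lag} $x$, that is, its trait minus $c\eps t$. Lags therefore decrease at speed $c\eps$. The population is the point measure $\nu_t=\sum_i\delta_{x_i}$ of the lags, its size is $N_t=\nu_t(\R)$, and $\tau_K=\inf\{t:N_t=0\}$. An individual with lag $x$:
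\begin{itemize}
\item produces an offspring with lag $x$ at rate $b(x)$;
\item produces an offspring with lag $x+\eps y$ at rate $p\,G_K(dy)$;
\item dies at rate $d(x)+N_t/K$.
\end{itemize}
The birth rates will be bounded, so the process is dominated by a Yule process and its construction is standard \cite{FM}. We write $r=b+p-d$ and, with $G$ the limit of $G_K$,
\[
M(q)=\int e^{qy}G(dy),\qquad h(q)=p(M(q)-1)-cq,\qquad H(x,q)=r(x)+h(q).
\]

\subsection*{Assumptions A}
\begin{enumerate}
\item The constants $p$ and $c$ are positive. The functions $b,d\ge0$ are continuous, $b$ is bounded and $d$ has at most polynomial growth.
\item The finite measures $G_K$ converge weakly to a centered probability measure $G\ne\delta_0$, and $\sup_K\int e^{a|y|}G_K(dy)<\infty$ for all $a>0$.
\item The function $r$ is strictly increasing on $(-\infty,0]$, strictly decreasing on $[0,\infty)$, and negative for large $|x|$.
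\item With $\kappa=-\min h$, we have $\lambda:=r(0)-\kappa>0$.
\end{enumerate}
Assumption A-2 allows $G_K=G$. It also allows the Riemann sums used in \cite{CMMT,Jed}, for a continuous centered density decaying faster than any exponential. Assumption A-4 is the deterministic condition for persistence.\\

The function $h$ is smooth, strictly convex and superlinear at $\pm\infty$, with $h(0)=0$ and $h'(0)=-c$. Its minimum $-\kappa<0$ is attained at a point $q_*>0$. Let $\zeta:[-\kappa,\infty)\to(-\infty,q_*]$ be the inverse of its decreasing branch. For $\rho\in[0,r(0)]$, let $x_\rho\le0\le x_\rho^+$ be the solutions of $r(x)=\rho$. For $\rho\in[0,\lambda]$, we set $z_\rho=x_{\rho+\kappa}$ and $q_\rho(x)=\zeta(\rho-r(x))$ for $x\le z_\rho$. Thus $H(x,q_\rho(x))=\rho$, and $q_\rho$ increases from $0$ to $q_*$ on $[x_\rho,z_\rho]$. We define
\begin{equation}\label{eq:V}
V(\rho)=\int_{x_\rho}^{z_\rho}q_\rho(x)\,dx,\qquad V_*=\min_{\rho\in[0,\lambda]}V(\rho).
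\end{equation}
The function $V$ is continuous and positive.

Here is the meaning of \eqref{eq:V}. Suppose that $N_t\approx\rho K$ and that about $K^{U(x)}$ individuals have a lag near $x$. Formally, stationarity requires $H(x,-U')=\rho$ and $\max U=1$. The bulk of the population then sits at $x_\rho$. A lineage that keeps a constant lag $x$ grows at rate $r(x)-\kappa-\rho$, so the bulk cannot sustain itself. It is fed by a \emph{leading edge} at $z_\rho$, which contains about $K^{1-V(\rho)}$ individuals. To make the population extinct, one has to push this edge back through all values of $\rho$, and the hardest step is the one where $V$ is minimal.

\section{Extinction time}

Subsections 3.1 and 3.2 contain the assumptions and basic estimates, and Subsection 3.3 the main theorem. The lower bound is prepared in Subsection 3.4 and the upper bound in Subsections 3.5 and 3.6. The proof is completed in Subsection 3.7.

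\subsection{Assumptions B}
The initial conditions $\nu_0$ are deterministic and depend on $K$.
\begin{enumerate}
\item $N_0=O(K)$.
\item For every $\delta>0$, we have $\nu_0([-\delta,\delta])\ge K^{1-\delta}$ for $K$ large enough.
\end{enumerate}
For instance, one can take $\nu_0=K\delta_0$. Assumption B-2 says that the population starts adapted. It is not used for the upper bounds on $\tau_K$.

\subsection{Preliminary results}

We write w.h.p.\ for ``with probability tending to one as $K\to\infty$''. Our statements hold for all sequences of initial conditions satisfying their hypotheses. They are therefore uniform over such initial conditions, and the Markov property lets us apply them at later times.

A function $\Psi(s,x)$, or $\Psi(x)$, is called \emph{regular} if it is $C^2$ with bounded first and second derivatives. The variable $s$ always stands for $\eps t$. We set
\[
Z[\Psi]=\int K^{\Psi(s,x)}\nu_t(dx),\qquad \pi^\Psi=\frac{K^\Psi\nu_t}{Z[\Psi]},\qquad \Lambda[\Psi]=\partial_s\Psi+H(x,\partial_x\Psi).
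\]
Let $\cL$ be the extended generator of $(t,\nu_t)$. For regular $\Psi$, Taylor's formula and A-2 give, uniformly in $(s,x)$,
\begin{equation}\label{eq:mgf}
\int K^{\Psi(s,x+\eps y)-\Psi(s,x)}G_K(dy)=M(\partial_x\Psi)+o(1).
\end{equation}
Hence
\begin{equation}\label{eq:linear}
\cL Z[\Psi]=Z[\Psi]\big(\pi^\Psi(\Lambda[\Psi])-N/K+o(1)\big).
\end{equation}
Here and below, $o(1)$ may depend on the functions chosen, but is uniform over the times and configurations under consideration.

Suppose that $Y\ge0$ satisfies $\cL Y\le-\eta Y+R$ before a stopping time $\varsigma$, with constants $\eta,R\ge0$. Dynkin's formula and the maximal inequality for nonnegative supermartingales give
\begin{align}
\Esp(Y_t;\,t\le\varsigma)&\le e^{-\eta t}Y_0+R\min(t,1/\eta),\label{eq:mean}\\
\Prob\big(Y_t\ge y\text{ for some }t\in[t_1,t_2],\ t\le\varsigma\big)&\le(e^{-\eta t_1}Y_0+Rt_2)/y.\label{eq:max}
\end{align}

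We shall also move weights along characteristics. Let $\psi(x)$ be regular, with $h'(\psi')$ bounded away from $0$, and let $\sigma(x)$ satisfy $\sigma'=-1/h'(\psi')$. For a regular function $j$ of one variable,
\begin{equation}\label{eq:char}
\Lambda\big[\psi(x)+j(\sigma(x)+s)\big]=H(x,\psi')+E\big(x,j'(\sigma(x)+s)\big),
\end{equation}
where $E(x,k)=h(\psi'+k\sigma')-h(\psi')-k\sigma'h'(\psi')$. Since $h$ is convex and superlinear, $E\ge0$ and $E(x,k)\to\infty$ as $|k|\to\infty$, uniformly in $x$.

The next two lemmas are proved in Appendix A. Let $\bar b=\sup b+2p$.

\begin{lem}\label{lem:apriori}
Under Assumptions A, the following statements hold, even if the death rates are increased.
\begin{enumerate}
\item[(a)] For $K$ large and any initial condition, $\Esp N_1\le(\bar b+1)K$.
\item[(b)] Under B-1 there is $C$ such that, for all $\gamma<1$, w.h.p.\ $N_t\le CK$ for all $t\le\exp(K^\gamma)$.
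\item[(c)] There are $X>|x_0|$ and $T_0$, depending only on $r$ and $h$, such that under B-1, for every $T$, w.h.p.\ $\nu_t$ is supported in $[-X,X]$ for all $s\in[T_0,T]$.
\end{enumerate}
\end{lem}

In view of (b), whenever B-1 holds we stop the process when $N_t$ exceeds $CK$, without further mention.

\begin{lem}\label{lem:ratio}
Let $\Phi,\Psi$ be regular, $A=Z[\Phi]$, $B=Z[\Psi]$ and $\theta=\theta_K\ge1$. Consider configurations such that $N=O(K)$ and $\theta\sup_xK^\Phi=o(A)$. If $\theta\ne1$, assume also that $\theta\sup_xK^\Psi=o(B)$. Then
\begin{align*}
\cL(B/A)^\theta&\le\theta(B/A)^\theta\Big(\pi^\Psi(\Lambda[\Psi])-\pi^\Phi(\Lambda[\Phi])+o(1)\big(1+\pi^\Psi(d)+\pi^\Phi(d)\big)\Big),\\
\cL A^{-\theta}&\le\theta A^{-\theta}\Big(N/K-\pi^\Phi(\Lambda[\Phi])+o(1)\big(1+\pi^\Phi(d)\big)\Big).
\end{align*}
\end{lem}

\subsection{Main result on the extinction time}

\begin{thm}\label{thm:main}
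Let Assumptions A hold.
\begin{enumerate}
\item[(i)] If $V_*>1$, there is a constant $T$ such that, under B-1, $\Prob(\tau_K\le T\log K)\to1$.
\item[(ii)] If $V_*\le1$, then for every $\delta>0$, for $K$ large and any initial condition,
\[\Esp\,\tau_K\le\exp(K^{1-V_*+\delta}).\]
\item[(iii)] If $V_*<1$ and Assumptions B hold, then for every $\delta>0$,
\[\Prob\big(\tau_K>\exp(K^{1-V_*-\delta})\big)\to1.\]
\end{enumerate}
In particular, under Assumptions A and B, $\log\log(3+\tau_K)/\log K\to(1-V_*)_+$ in probability.
\end{thm}

Since $V_*>0$, any positive speed $c$ makes the lifetime subexponential in $K$. The choice $\eps=1/\log K$ is only a normalization. If $\eps\log K$ is another positive constant, rescaling the trait shows that the threshold is $\log K=V_*/\eps$. In this sense $e^{V_*/\eps}$ is the minimal viable carrying capacity for mutations of size $\eps$.

For concave landscapes the theorem yields a critical speed. Let $c_{\rm det}$ be the value of $c$ at which $\lambda$ vanishes.

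\begin{cor}\label{cor:concave}
If $r$ is strictly concave on $[x_0,0]$, then $V$ is strictly increasing. Moreover, there is $c_{\rm ext}\in(0,c_{\rm det}]$ such that $V_*<1$ for $c<c_{\rm ext}$, and $V_*>1$ for $c_{\rm ext}<c<c_{\rm det}$. If $r(x)=r_0-kx^2$, then
\[
V_*=\frac1{\sqrt k}\int_0^{q_*}\Big(\sqrt{r_0+h(q)}-\sqrt{r_0-\kappa}\Big)dq .
\]
In this case $c_{\rm ext}\to0$ as $k\to0$, whereas $c_{\rm det}$ does not depend on $k$.
\end{cor}

The proof is in Appendix B.

\subsection{Persistence of the leading edge}

We construct a set of configurations which the process is very unlikely to leave. In this set the total size is at most about $K^{V(\rho)}$ times the size of the edge. If the edge falls below $K^{1-V(\rho)}$, competition therefore becomes negligible and the edge grows again.

Fix any $Q\ge\max(1,q_*)$ such that $r+h(\pm Q)\ge\lambda$ on $[x_0-4,x_0^++4]$. For $\rho\in(0,\lambda)$, let $I_\rho=[z_\rho,x_\rho^+]$ and
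\[
\Phi_\rho(x)=-Q\operatorname{dist}(x,I_\rho),\qquad
\Psi_\rho(x)=-\int_x^\infty q_\rho(y)\mathbf 1_{[x_\rho,z_\rho]}(y)\,dy .
\]
Then $\max(\Phi_\rho,-V(\rho))\le\Psi_\rho\le0$, and both functions depend continuously on $\rho$ for the uniform distance. For $\alpha>0$ we define
\[
S(\rho,\alpha)=\big\{\nu:\ Z[\Phi_\rho]\ge K^{1-V(\rho)-\alpha},\quad Z[\Psi_\rho]\le K^\alpha Z[\Phi_\rho]\big\}.
\]

\begin{lem}\label{lem:weights}
Let $\rho\in(0,\lambda)$ and $a>0$. For every small enough $\eta>0$ there are regular functions $\Phi(x)\le\Phi_\rho(x)$ and $\Psi(x)\le0$, within uniform distance $a$ of $\Phi_\rho$ and $\Psi_\rho$ respectively, such that:
\begin{enumerate}
\item[(a)] $\pi^\Phi(\Lambda[\Phi])\ge\rho-\eta-o(1)$ and $\pi^\Phi(d)=O(1)$, whenever $Z[\Phi]\ge1$ and $N=O(K)$;
\item[(b)] $\Lambda[\Psi]\le\rho-3\eta$ on $\{\Phi_\rho<-a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be the convolution of the concave function $\Phi_\rho$ with an even mollifier of small support. We check that $\Lambda[\Phi]\ge\rho-\eta$ on the compact set $\{\Phi_\rho\ge-4\}$. Near $z_\rho$ this follows from $H\ge r-\kappa$ and $r(z_\rho)=\rho+\kappa$. Near $x_\rho^+$ we have $\Phi'\le0$, so $H(x,\Phi')\ge r(x)$. Elsewhere, either $\Phi'=0$ and $r\ge\rho$, or $\Phi'=\pm Q$. On $\{\Phi_\rho<-4\}$ we have $K^\Phi(1+d)\le K^{-3}$ for $K$ large, by A-1. This set thus contributes $o(1)$ to both averages, and (a) follows.

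Let $\rho'=\rho-4\eta$. For small $\eta$, we have $\rho'>0$, $|\Psi_{\rho'}-\Psi_\rho|\le a/2$ and $I_{\rho'}\subset\{\Phi_\rho>-a\}$. Outside $I_{\rho'}$ we have $H(x,\Psi_{\rho'}')\le\rho'$. The derivative $\Psi'_{\rho'}$ has compact support and is continuous except at $z_{\rho'}$. A fine mollification of $\Psi_{\rho'}$ therefore satisfies (b).
\end{proof}

\begin{pro}\label{pro:persist}
Let $\rho\in(0,\lambda)$ and $\alpha,\alpha_0,\gamma>0$, with $\gamma+\alpha_0<1-V(\rho)$. There is $T$ such that, if B-1 holds and $\nu_0\in S(\rho,\alpha_0)$, then w.h.p.\ $\nu_t\in S(\rho,\alpha)$ for all $t\in[T\log K,\exp(K^\gamma)]$.
\end{pro}

\begin{proof}
Write $V=V(\rho)$. Choose $a\in(0,\alpha/5]$ and $\gamma'$ such that $\gamma<\gamma'<1-V-\alpha_0-6a$. Take $\eta<\rho/4$, $\Phi$ and $\Psi$ from Lemma \ref{lem:weights}. Set $A=Z[\Phi]$, $B=Z[\Psi]$, $\theta=K^{\gamma'}$ and
\[
\beta(s)=3a+(\alpha_0-\eta s)_+,\qquad Y_1=K^{-\beta(s)}\frac BA,\qquad Y_2=\frac{K^{1-V-2a-\beta(s)}}A .
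\]
Initially $Y_1,Y_2\le K^{-a}$. Let $\varsigma$ be the first time at which $\max(Y_1,Y_2)\ge1$. Before $\varsigma$ we have $A\ge K^{1-V-\alpha_0-5a}$ and $B\ge K^{-a}A$, so Lemma \ref{lem:ratio} applies. Since $d\le C-\Lambda[\Psi]$, the error $o(1)\pi^\Psi(d)$ only replaces $\Lambda[\Psi]$ by $(1-o(1))\Lambda[\Psi]+o(1)$. The time dependence of $\beta$ adds at most $\eta$ to the brackets in that lemma. In particular $\cL Y_i^\theta\le C\theta Y_i^\theta$ for $i=1,2$.

If $Y_1\ge1/2$, then $\pi^\Psi(\Phi_\rho\ge-a)\le K^{2a}A/B\le2K^{-a}$. Hence
\[
\cL Y_1^\theta\le\theta Y_1^\theta\big(\eta+(\rho-3\eta)-(\rho-\eta)+o(1)\big)\le0 .
\]
If $Y_2\ge1/2$, then $Y_1\le 1$ gives $N\le K^{V+a}B\le K^{V+a+\beta}A\le2K^{1-a}$. Hence
\[
\cL Y_2^\theta\le\theta Y_2^\theta\big(\eta-(\rho-\eta)+o(1)\big)\le0 .
\]
In all cases, $\cL(Y_1^\theta+Y_2^\theta)\le C\theta2^{-\theta}$ before $\varsigma$. By \eqref{eq:max},
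\[
\Prob\big(\varsigma\le\exp(K^\gamma)\big)\le2K^{-a\theta}+C\theta2^{-\theta}\exp(K^\gamma)\longrightarrow0 .
\]
Finally, for $s\ge T:=\alpha_0/\eta$ and $t<\varsigma$, we have $Z[\Phi_\rho]\ge A\ge K^{1-V-5a}$ and $Z[\Psi_\rho]\le K^aB\le K^{4a}Z[\Phi_\rho]$.
\end{proof}

\subsection{The effect of demographic noise}

For the upper bound we use an auxiliary process. Given a continuous function $m(s)$ with values in $(0,r(0)]$, the \emph{flattened process} has the additional death rate $(r(x)-m(s))_+$. Its growth rate is $r\wedge m(s)$, and $m\equiv r(0)$ gives back the original process. When we work with the flattened process, $d$, $H$, $\Lambda$ and $\cL$ are modified accordingly.

Lemma \ref{lem:ratio} requires every individual to have a small share of $A$. This fails at the front of the population. The next lemma removes the condition when the weights are ordered.

\begin{lem}\label{lem:noise}
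Let $\Psi,\Theta$ be regular, with $\partial_x\Psi\ge q_0>0$ and $\partial_x\Theta\ge0$. Let $F=Z[\Psi+\Theta]/Z[\Psi]$, with $F=0$ for the empty population. For the flattened process, uniformly over all nonzero configurations supported in $[-X,X]$,
\[
\cL F\le F\big(\pi^{\Psi+\Theta}(\Lambda[\Psi+\Theta])-\pi^\Psi(\Lambda[\Psi])+o(1)\big).
\]
\end{lem}

\begin{proof}
Fix the time and $\nu=\sum_i\delta_{x_i}$. Define on $\R$ the functions
\[
w=\frac{K^\Psi}{Z[\Psi]},\quad\chi=K^\Theta,\quad D=w(\chi-F),\quad k=\frac w{1+w},\quad\tilde k=\frac{w\wedge\frac12}{1-w\wedge\frac12}.
\]
The functions $w,\chi,k,\tilde k$ are nondecreasing, and $k,\tilde k\le\min(1,2w)$. Moreover $\sum_iw(x_i)=1$, $F=\pi^\Psi(\chi)$ and $\sum_i|D(x_i)|\le2F$.

A birth at $z$ changes $F$ by $D(z)/(1+w(z))=(D-kD)(z)$. If $N\ge2$, a death at $x_i$ changes $F$ by $-D(x_i)/(1-w(x_i))$, which is at most $-(D+\tilde kD)(x_i)$. Indeed, there is equality if $w(x_i)\le1/2$, and otherwise $x_i$ is the largest lag, so that $D(x_i)\ge0$. The same bound holds if $N=1$, since then $D(x_1)=0$.

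By \eqref{eq:linear}, the terms $\pm D$ and the motion between jumps add up to the right-hand side of the lemma. It remains to show that
\begin{equation}\label{eq:remainder}
\sum_i(bkD)(x_i)+\sum_i\big((d+\tfrac NK)\tilde kD\big)(x_i)+p\sum_i\int(kD)(x_i+\eps y)G_K(dy)\ge-o(1)F .
\end{equation}
We use Chebyshev's association inequality: two nondecreasing functions have nonnegative covariance under any probability measure on $\R$. It gives $\sum_i(kD)(x_i)=\operatorname{Cov}_{\pi^\Psi}(k,\chi)\ge0$, and likewise for $\tilde k$.

Let $x^*$ be the largest lag. Then $w(x_i)\le K^{-q_0(x^*-x_i)}$. Hence
\begin{equation}\label{eq:local}
\max_iw(x_i)|f(x_i)-f(x^*)|=o(1),
\end{equation}
uniformly for $f$ in a bounded equicontinuous family on $[-X,X]$. We may therefore replace $b(x_i)$ and $d(x_i)$ by $b(x^*)$ and $d(x^*)$ in \eqref{eq:remainder}, with an error $o(1)F$. After this replacement, the first two sums are nonnegative.

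For the third sum, let $\mu(x)$ be the left-hand side of \eqref{eq:mgf}, and consider the probability measure
\[
P=\sum_i\frac1{\mu(x_i)}\int w(x_i+\eps y)\,\delta_{x_i+\eps y}\,G_K(dy).
\]
Since $G$ is centered, $M$ is nondecreasing and at least $1$ on $[0,\infty)$. By \eqref{eq:mgf},
\[
P(\chi)=\sum_i(w\chi)(x_i)\frac{M(\partial_x\Psi+\partial_x\Theta)(x_i)+o(1)}{M(\partial_x\Psi)(x_i)+o(1)}\ge(1-o(1))F .
\]
Chebyshev's inequality now gives $P(k(\chi-F))\ge P(k)(P(\chi)-F)\ge-o(1)F$. Moreover, $\Psi$ and $\Theta$ are Lipschitz, so
\[
\int|kD|(x_i+\eps y)G_K(dy)\le Cw(x_i)^2(\chi(x_i)+F).
\]
Thus $\sum_i\int(kD)(x_i+\eps y)G_K(dy)$ differs from $\mu(x^*)P(k(\chi-F))$ by at most
\[
2CF\max_iw(x_i)\Big|1-\frac{\mu(x^*)}{\mu(x_i)}\Big| ,
\]
which is $o(1)F$ by \eqref{eq:mgf} and \eqref{eq:local}. This proves \eqref{eq:remainder}.
\end{proof}

\subsection{A one-sided bound on the trait distribution}

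We now show that, whatever the initial condition, the front of the population soon becomes at least as steep as a stationary profile. Let $\xi\in(0,\kappa/2]$. For $m\in[\kappa-\xi,r(0)]$, set
\[
g_m(x)=\zeta\big(\xi-\kappa+(m-r(x\wedge0))_+\big),\qquad\psi_m(x)=\int_{-\infty}^x(g_m(y))_+\,dy .
\]
The function $g_m$ is continuous and nondecreasing. It vanishes at $x_{m-\kappa+\xi}$, is positive to the right of this point, and is bounded above by $q_1:=\zeta(\xi-\kappa)<q_*$. Moreover,
\begin{equation}\label{eq:mono}
r\wedge m+h(g_m)\ \text{ is constant on }(-\infty,0]\text{ and nonincreasing on }[0,\infty).
\end{equation}
These definitions make sense for $\xi=0$, and $\psi_m(x)$ is jointly continuous in $(\xi,m,x)$. We have
\begin{equation}\label{eq:psiV}
\psi_m(x_m)=V(m-\kappa)\quad\text{when }\xi=0 .
\end{equation}

\begin{pro}\label{pro:sweep}
Let $\xi\in(0,\kappa/2]$ and $\delta\in(0,1)$. There are $T_1>T_0$ and $\omega>0$ with the following property. Let $m(\cdot)$ be nonincreasing and $\omega$-Lipschitz, with values in $[\kappa-\xi,r(0)]$, and consider the flattened process under B-1.
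\begin{enumerate}
\item[(a)] Let $s_0\ge T_1$, $m=m(s_0)$ and $a\in(x_{m-\kappa+\xi},0]$. W.h.p., for all $s\in[s_0-\omega,s_0]$,
\[
\int_{[a,\infty)}K^{\psi_m(x)-\psi_m(a)}\nu_t(dx)\le K^\delta\big(\nu_t([a-\delta,a+\delta])+K^{-1}\big).
\]
\item[(b)] Let $W=\inf_s\psi_{m(s)}(x_{m(s)})$ and $T'>T_1$. W.h.p., for all $s\in[T_1,T']$,
\[
\nu_t([x_{m(s)},\infty))\le K^{1-W+3\delta}.
\]
\end{enumerate}
\end{pro}

\begin{proof}
We follow a characteristic which starts to the right of the population and reaches $a$ at time $s_0$. We show that, for a suitable weight, the individuals well ahead of it never carry most of the mass.

\emph{Step 1: the weights.} Let $v_0=-h'(q_1)>0$, $T=1+2X/v_0$ and $T_1=T_0+T$. Choose $\alpha>0$ with $(5c(1+q_*)+2)\alpha\le\delta$. Choose $\theta\in(0,1)$ with $C_1\theta T<\alpha$, where $C_1$ is the constant of \eqref{eq:LF} below, which depends only on $h$ and $v_0$. Set $\omega=\min(\alpha,\theta^2/T)$.

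Mollifying $g_m(x\vee a)$, we find a regular $\psi$ with $\psi(a)=0$ and $0<g_m(a)\le\psi'\le q_1$, such that on $[a,X]$
\[
|h(\psi')-h(g_m)|\le\theta^2,\qquad|\psi-\psi_m+\psi_m(a)|\le\alpha .
\]
Let $\Lambda_0(s,x)=r(x)\wedge m(s)+h(\psi'(x))$ for $s\in[s_0-T,s_0]$. By \eqref{eq:mono} and the bound $\omega T\le\theta^2$,
\begin{equation}\label{eq:almost}
\Lambda_0(s,x')\le\Lambda_0(s,x)+3\theta^2\qquad\text{for }a\le x\le x'\le X .
\end{equation}
Define $\sigma$ by $\sigma(a)=0$ and $\sigma'=-1/h'(\psi')\in[1/c,1/v_0]$, and put $y=\sigma(x)+s-s_0$. Take nondecreasing regular functions $j$ and $\ell$ such that
\[
j'=Q'\text{ on }(-\infty,0],\quad j=0\text{ on }[\alpha,\infty),\quad\ell=0\text{ on }(-\infty,\alpha],\quad\ell'\le1,\quad\ell(y)\ge y-2\alpha .
\]
Here $Q'\ge3/\alpha$ is so large that $\inf_xE(x,Q')\ge2\sup_{s,\,|x|\le X}|\Lambda_0|$. We set
\[
\Psi=\psi(x)+j(y),\qquad\Theta=\theta\ell(y),\qquad\chi=K^\Theta,\qquad F=Z[\Psi+\Theta]/Z[\Psi].
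\]

\emph{Step 2: the drift of $F$.} By \eqref{eq:char}, $\Lambda[\Psi]=\Lambda_0+E(x,j'(y))$. Since $j'\ell'=0$, we also have $\Lambda[\Psi+\Theta]\le\Lambda[\Psi]+C\theta^2$, where $C$ depends only on $h$ and $v_0$.

Let $x<x'$ in $[-X,X]$ be such that $\chi(x)<\chi(x')$. Then $y(x')>\alpha$, so $\Lambda[\Psi](x')=\Lambda_0(x')$. We claim that $\Lambda[\Psi](x')\le\Lambda[\Psi](x)+3\theta^2$. If $y(x)\le0$, this follows from the choice of $Q'$. If $y(x)>0$, then $x>a$, and it follows from \eqref{eq:almost} and $E\ge0$. For configurations supported in $[-X,X]$, we deduce
\begin{multline*}
\pi^{\Psi+\Theta}(\Lambda[\Psi])-\pi^\Psi(\Lambda[\Psi])\\
=\frac1F\iint_{x<x'}\big(\chi(x')-\chi(x)\big)\big(\Lambda[\Psi](x')-\Lambda[\Psi](x)\big)\pi^\Psi(dx)\pi^\Psi(dx')\le3\theta^2 .
\end{multline*}
Lemma \ref{lem:noise} then gives, for $K$ large and with $C_1=C+4$,
\begin{equation}\label{eq:LF}
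\cL F\le C_1\theta^2F .
\end{equation}

\emph{Step 3: conclusion.} By Lemma \ref{lem:apriori}(c), w.h.p.\ the population stays in $[-X,X]$ for $s\in[s_0-T,s_0]$. At $s=s_0-T$ we have $y\le0$ on $[-X,X]$, so $F\le1$. We apply \eqref{eq:max} to $K^{-C_1\theta^2(s-s_0+T)}F$. Since $C_1\theta^2T<\theta\alpha$, w.h.p.\ $F\le K^{\theta\alpha}$ on the whole interval. Unless the population is extinct, in which case there is nothing to prove, this implies $\pi^\Psi(y>4\alpha)\le K^{-\theta\alpha}\le1/2$.

Let $s\in[s_0-\omega,s_0]$, so that $\sigma-\alpha\le y\le\sigma$. If $y\le4\alpha$, then $x\le a+5c\alpha$ and $\Psi\le5cq_*\alpha$. If $x<a-c\alpha$, then $y<-\alpha$ and $\Psi\le-3$. Hence
\[
Z[\Psi]\le2K^{5cq_*\alpha}\,\nu_t([a-c\alpha,a+5c\alpha])+2K^{-3}N_t .
\]
Finally, $\Psi=\psi$ for $x\ge a+2c\alpha$, and $\psi\le2cq_*\alpha$ on $[a,a+2c\alpha]$. Statement (a) follows from the choice of $\alpha$.

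For (b), cover $[T_1,T']$ by finitely many intervals $[s_0-\omega,s_0]$. On each of them, apply (a) with some $a<x_m$ such that $\psi_m(a)\le\delta$. Then use $x_{m(s)}\ge x_m$ and $N_t=O(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Lower bound}
Let $0<\gamma<1-V_*$. Since $V$ is continuous, there are $\rho\in(0,\lambda)$ and $\alpha_0>0$ such that $\gamma+\alpha_0<1-V(\rho)$. The interval $I_\rho$ is a neighborhood of $0$, so Assumptions B give $Z[\Phi_\rho]\ge K^{1-o(1)}$ and $Z[\Psi_\rho]=O(K)$ at time $0$. Thus $\nu_0\in S(\rho,\alpha_0)$ for $K$ large. By Proposition \ref{pro:persist}, w.h.p.\ the population is alive at time $\exp(K^\gamma)$. This proves (iii).

\subsubsection*{Upper bounds}
Let $\delta\in(0,1)$. By \eqref{eq:psiV} and uniform continuity, we can choose $\xi$ such that $\psi_m(x_m)\ge V_*-\delta$ for all $m\in[\kappa-\xi,r(0)]$. With $T_1$ and $\omega$ from Proposition \ref{pro:sweep}, let
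\[
m(s)=\max\big(\kappa-\xi,\ r(0)-\omega(s-T_1)_+\big),
\]
and let $T_2$ be the time at which $m$ reaches $\kappa-\xi$. Assume B-1, and denote by $\widetilde\Prob$ the law of the flattened process.

This process dies out quickly. Indeed, for $s\ge T_2$ we have $\Lambda[q_*x]\le-\xi$, so $\cL Z[q_*x]\le-\frac\xi2Z[q_*x]$ by \eqref{eq:linear}. At $s=T_2$, w.h.p.\ $Z[q_*x]\le K^{2+q_*X}$. By \eqref{eq:mean}, w.h.p.\ $Z[q_*x]<K^{-q_*X}$ at $s=T_3:=T_2+2(3+2q_*X)/\xi$. By Lemma \ref{lem:apriori}(c), we conclude that
\begin{equation}\label{eq:flatdies}
\widetilde\Prob(\tau_K\le T_3\log K)\longrightarrow1 .
\end{equation}

Call an individual \emph{exposed} if $r(x)>m(s)$. No individual is exposed before $s=T_1$. By Proposition \ref{pro:sweep}(b), w.h.p.\ under $\widetilde\Prob$,
\begin{equation}\label{eq:exposed}
\text{at most }K^{1-V_*+4\delta}\text{ individuals are exposed, at all times }s\le T_3 .
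\end{equation}
The two processes differ only by their death rates. On $[0,T_3\log K]$, Girsanov's formula for jump processes gives
\begin{equation}\label{eq:girsanov}
\frac{d\widetilde\Prob}{d\Prob}=\exp\Big(-\int_0^{T_3\log K}\!\!\int(r-m(\eps t))_+\,d\nu_t\,dt\Big)\prod_{\text{deaths }(t,x)}\Big(1+\frac{(r(x)-m(\eps t))_+}{d(x)+N_{t-}/K}\Big),
\end{equation}
where $d$ is the original death rate.

If $V_*>1$, take $4\delta<V_*-1$. Then \eqref{eq:exposed} says that no individual is ever exposed, and on this event the density \eqref{eq:girsanov} equals $1$. So \eqref{eq:flatdies} also holds under $\Prob$, which proves (i).

Suppose now that $V_*\le1$, and let $\mathcal D$ be the number of deaths of exposed individuals before $T_3\log K$. These individuals have bounded death rates. By \eqref{eq:exposed}, the compensator of $\mathcal D$ is w.h.p.\ $O(K^{1-V_*+4\delta}\log K)$. Hence $\mathcal D\le K^{1-V_*+5\delta}$ w.h.p.\ under $\widetilde\Prob$. The density \eqref{eq:girsanov} is at most $(1+r(0)K)^{\mathcal D}$. Together with \eqref{eq:flatdies}, this gives for $K$ large
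\[
\Prob(\tau_K\le T_3\log K)\ge\exp(-K^{1-V_*+6\delta}),
\]
uniformly over initial conditions with $N_0\le2(\bar b+1)K$. By Lemma \ref{lem:apriori}(a), from any initial condition the process satisfies this size bound at time $1$ with probability at least $1/2$. Repeating the attempt on successive time intervals, we obtain
\[
\Esp\,\tau_K\le2(1+T_3\log K)\exp(K^{1-V_*+6\delta}).
\]
Since $\delta$ is arbitrary, (ii) follows. \qed

\section{The surviving population}

We now describe the population before extinction. Subsection 4.1 gives the assumptions and defines the limit, and Subsection 4.2 collects what Section 3 says about the leading edge. The result is stated in Subsection 4.3 and proved in Subsection 4.4.

\subsection{Assumptions C}
\begin{enumerate}
\item The set $\{\rho\in(0,\lambda):V(\rho)<1\}$ is a nonempty interval. Its upper end is denoted by $\bar\rho$, and $V>1$ on $(\bar\rho,\lambda]$.
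\item The deterministic times $t_K$ satisfy $t_K/\log K\to\infty$ and $t_K\le\exp(K^\gamma)$ for some $\gamma\in(0,1-V_*)$.
\end{enumerate}
By Corollary \ref{cor:concave}, C-1 holds if $r$ is strictly concave on $[x_0,0]$ and $V_*<1$. Under C-1, either $\bar\rho=\lambda$ or $V(\bar\rho)=1$.

Write $\bar x=x_{\bar\rho}$ and $\bar z=z_{\bar\rho}$, and set $\bar q=q_{\bar\rho}$ on $(-\infty,\bar z]$. For $x>\bar z$, let $\bar q(x)$ be the larger root of $H(x,q)=\lambda$ if $\bar\rho=\lambda$, and let $\bar q(x)=q_*$ if $\bar\rho<\lambda$. We define
\[
U(x)=1-\int_{\bar x}^x\bar q(y)\,dy,\qquad\bar u=U(\bar z)=1-V(\bar\rho)\ge0 .
\]
The function $U$ is concave and $C^1$, with a unique maximum at $\bar x$. It solves the constrained Hamilton-Jacobi equation
\begin{equation}\label{eq:HJ}
\begin{cases}
b(x)-d(x)-\bar\rho+cU'(x)+p\displaystyle\int e^{-U'(x)y}G(dy)=0\quad\text{in }\{U>0\},\\
\max U=1 .
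\end{cases}
\end{equation}

\subsection{Preliminary results on the leading edge}

We say that a property holds \emph{at late times} if, for every $T$, w.h.p.\ it holds for all $t\in[t_K-T\log K,t_K]$. In this section, the constants $C$ that appear in exponents do not depend on $\delta$. Let $n_\delta=\nu_t([\bar z-\delta,\infty))$.

\begin{lem}\label{lem:edge}
Let Assumptions A, B and C hold, and let $\delta,\eta>0$ be small.
\begin{enumerate}
\item[(a)] At late times, $N_t=O(K)$ and $\nu_t$ is supported in $[-X,X]$. If $\bar\rho<\lambda$, it is supported in $[-X,\bar z+\delta]$.
\item[(b)] For each $a\in(\bar x,\bar z-\delta)$, at late times,
\[n_\delta\le K^{\bar u-U(a)+C\delta}\big(\nu_t([a-\delta,a+\delta])+K^{-1}\big).\]
In particular, $n_\delta\le K^{\bar u+C\delta}$ at late times.
\item[(c)] There are a regular $\Phi(x)\le0$ and $\alpha>0$ such that, at late times,
\[\max(K^\alpha,K^{\bar u-\delta})\le Z[\Phi]\le2n_\delta,\qquad\pi^\Phi(\Lambda[\Phi])\ge\bar\rho-\eta .\]
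\end{enumerate}
\end{lem}

\begin{proof}
Given $T$, we restart the process at time $t_K-T'\log K$, for a large constant $T'$. By Lemma \ref{lem:apriori}(b), B-1 holds w.h.p.\ at that time. The first part of (a) then follows from the same lemma.

If $\bar\rho=\lambda$, let $\bar m=r(0)$. Otherwise, take $\bar m\in(\bar\rho+\kappa,r(0))$ close to $\bar\rho+\kappa$. We apply Proposition \ref{pro:sweep} with a small $\xi$, a small $\delta'\le\delta$ in place of $\delta$, and
\[m(s)=\max\big(\bar m,\ r(0)-\omega(s-T_1)_+\big).\]
If $\bar\rho=\lambda$, the flattened process is the original one. If $\bar\rho<\lambda$, then C-1 and \eqref{eq:psiV} give $W>1+3\delta'$ for $\xi$ and $\delta'$ small. By Proposition \ref{pro:sweep}(b), w.h.p.\ no individual lies in $[x_{m(s)},\infty)$ for $s\in[T_1,T']$. By \eqref{eq:girsanov}, the laws of the two processes are then at total variation distance $o(1)$. In both cases, the conclusions of the proposition hold for the original process.

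Take $T'$ so large that $m(s)=\bar m$ for $s\ge T'-T$. Since $x_{\bar m}$ is close to $\bar z$, we get (a). As $(\bar m,\xi)\to(\bar\rho+\kappa,0)$,
\[
\psi_{\bar m}(\bar z-\delta)-\psi_{\bar m}(a)\longrightarrow U(a)-U(\bar z-\delta)\ge U(a)-\bar u-q_*\delta .
\]
So Proposition \ref{pro:sweep}(a), applied on finitely many time intervals, gives the first bound of (b). The second one follows by taking $a$ close to $\bar x$.

For (c), take $Q\ge6/\delta$ in Subsection 3.4. Choose $\rho_1\in(0,\bar\rho)$ with $V(\rho_1)<1-\gamma$. Choose $\rho\in(\rho_1,\bar\rho)$ such that $\rho>\bar\rho-\eta/2$, $z_\rho>\bar z-\delta/2$ and $1-V(\rho)>\bar u-\delta/2$. By C-1, $\alpha_0:=\frac12\min_{[\rho_1,\rho]}(1-V)$ is positive. Proposition \ref{pro:persist}, applied from time $0$, shows that w.h.p.\ the population is in $S(\rho_1,\alpha_0/2)$ at time $t_K-T'\log K$.

By uniform continuity, $S(\rho',\alpha_0/2)\subset S(\rho'',\alpha_0)$ whenever $\rho',\rho''\in[\rho_1,\rho]$ are close enough. Finitely many further applications of Proposition \ref{pro:persist}, each taking a time $O(\log K)$, therefore lead from $\rho_1$ to $\rho$. Hence, for any $\alpha'>0$, $\nu_t\in S(\rho,\alpha')$ at late times. Take $\Phi$ from Lemma \ref{lem:weights}, with small parameters. The lower bounds in (c) follow. For the upper bound, note that $1\le Z[\Phi]\le n_\delta+K^{-Q\delta/2}N_t$.
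\end{proof}

\subsection{Convergence result for the surviving population}

\begin{thm}\label{thm:profile}
Under Assumptions A, B and C, the measure $\nu_{t_K}/K$ converges weakly, in probability, to $\bar\rho\,\delta_{\bar x}$. Moreover, for all real numbers $a_1<a_2$:
\begin{itemize}
\item if $\max_{[a_1,a_2]}U>0$, then $\dfrac{\log\nu_{t_K}([a_1,a_2])}{\log K}\to\max_{[a_1,a_2]}U$ in probability;
\item if $\max_{[a_1,a_2]}U<0$, then $\Prob\big(\nu_{t_K}([a_1,a_2])=0\big)\to1$.
\end{itemize}
\end{thm}

If $V(\lambda)<1$, the deterministic size $\lambda$ is correct, and $K^{1-V(\lambda)}$ is the order of the subpopulation near the optimal trait. If $V(\lambda)>1$, the largest lag converges to $\bar z<0$, and the size $\bar\rho<\lambda$ is selected by the condition $U(\bar z)=0$. For $r=1-x^2/2$ and the diffusion approximation $h(q)=q^2/2-cq$, formula \eqref{eq:V} gives $V(\lambda)=c^2/2$. The transition $V(\lambda)=1$ then agrees with the prediction of \cite[Equation (4)]{HFOC}.

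\subsection{Proof of Theorem \ref{thm:profile}}

We enlarge $X$ so that $\{U\ge0\}\subset(-X,X)$. Whenever we use \eqref{eq:mean} or \eqref{eq:max} on an interval ending at $t_K$, we stop the process when one of the late-time properties in use fails.

\subsubsection*{Upper bound on the exponents}
We prove that, for every $\delta>0$,
\begin{equation}\label{eq:upper}
Z[-U]\le K^\delta\quad\text{at late times}.
\end{equation}
Let $O=[-X,\bar z-\delta]$ if $\bar\rho<\lambda$, and $O=[-X,-\delta]\cup[\delta,X]$ if $\bar\rho=\lambda$. On this compact set, $H(x,\bar q)=\bar\rho$ and $H(x,q_*)<\bar\rho$. By convexity, $H(x,(1-\vartheta)\bar q+\vartheta q_*)<\bar\rho$ on $O$ for all $\vartheta\in(0,1)$. Taking $\vartheta$ small and smoothing, we find a regular $\Psi(x)$ and $\eta>0$ such that
\[
|\Psi+U|\le\delta\ \text{ on }[-X,X],\qquad\Lambda[\Psi]\le\bar\rho-3\eta\ \text{ on }O .
\]
Take $\Phi$ from Lemma \ref{lem:edge}(c), and let $Y=Z[\Psi]/Z[\Phi]$. At late times, the individuals outside $O$ lie within $\delta$ of $\bar z$, where $\Psi\le-\bar u+C\delta$. Lemma \ref{lem:ratio} with $\theta=1$ and Lemma \ref{lem:edge} give
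\[
\cL Y\le-\eta Y+K^{-\bar u+C\delta}\frac{n_\delta}{Z[\Phi]}\le-\eta Y+K^{-\bar u+C\delta}.
\]
Moreover, $Y$ is bounded by a fixed power of $K$ at late times. We apply \eqref{eq:max} from time $t_K-T'\log K$, with $T'$ large, and obtain $Y\le K^{-\bar u+C\delta}$ at late times. Since $Z[\Phi]\le2n_\delta\le K^{\bar u+C\delta}$, it follows that $Z[-U]\le K^{C\delta}$. As $\delta$ is arbitrary, \eqref{eq:upper} is proved.

In particular, $\nu_{t_K}([a_1,a_2])\le K^{\max_{[a_1,a_2]}U+\delta}$ w.h.p. When the exponent is negative, the left-hand side is an integer smaller than $1$, so it vanishes.

\subsubsection*{Lower bound on the exponents}
It suffices to prove that, if $U(a)>0$, then for every $\delta>0$ we have w.h.p., at $t=t_K$,
\begin{equation}\label{eq:lower}
\nu_t([a-\delta,a+\delta])\ge K^{U(a)-\delta}.
\end{equation}
For $a\in(\bar x,\bar z)$, Lemma \ref{lem:edge}(b) and (c) show that \eqref{eq:lower} holds at late times. By continuity of $U$, the same is true for $a=\bar x$, and for $a=\bar z$ if $\bar u>0$.

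Two cases remain. If $a<\bar x$, set $a_0=\bar x$. If $a>\bar z$, then $\bar u>0$ and $\bar\rho=\lambda$, and we set $a_0=\bar z=0$. On the segment $J$ joining $a_0$ to $a$, we have $U\ge U(a)$. We transport the bound from $a_0$ to $a$ along a characteristic.

On $J$, take $\psi'$ slightly below $\bar q$ in the first case, and slightly above $\bar q$ in the second. This yields a regular $\psi$ such that $h'(\psi')$ is bounded away from $0$ and has the sign of $a-a_0$, and such that
\[
H(x,\psi')>\bar\rho\quad\text{and}\quad|\psi+U|<\delta\qquad\text{on a neighborhood of }J .
\]
Define $\sigma$ by $\sigma(a_0)=0$ and $\sigma'=-1/h'(\psi')$, and let $T=-\sigma(a)>0$. We count the time $s\in[0,T]$ from $t_K-T\log K$. Let $j$ be even, concave and regular, with $j=0$ on $[-\alpha,\alpha]$ and $|j'|=Q'$ outside $[-2\alpha,2\alpha]$. Set $\Phi(s,x)=\psi(x)+j(\sigma(x)+s)$. If we take $\alpha$ small and then $Q'$ large, we have for $s\in[0,T]$, using \eqref{eq:char},
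\[
\Lambda[\Phi]\ge\bar\rho\ \text{ on }[-X,X],\qquad\Phi\le-U(a)+C\delta\ \text{ on }\R,\qquad\Phi(T,x)\le-3\ \text{ if }|x-a|>\delta .
\]
Let $A=Z[\Phi]$. By \eqref{eq:lower} at $a_0$, w.h.p.\ $A\ge K^{-C\delta}$ at $s=0$.

To eliminate the competition, we compare $A$ with $B=Z[\Psi]$, where $\Psi(x)=q_*(x-\bar z)-\bar u$. By concavity, $\Psi\le-U$. So \eqref{eq:upper} and Lemma \ref{lem:edge}(c) give $K^{-C\delta}\le B\le K^\delta$ at late times. By Lemma \ref{lem:edge}(a), we also have $\Lambda[\Psi]=r-\kappa\le\bar\rho+\delta/T$ on the support of $\nu_t$ at late times.

Let $\varsigma$ be the first time at which $A\le K^{-U(a)/2}$. For small $\delta$, Lemma \ref{lem:ratio} applies before $\varsigma$ with $\theta=1$, and gives $\cL(B/A)\le(2\delta/T)B/A$. We apply \eqref{eq:max} to $K^{-2\delta s/T}B/A$. W.h.p., $B/A\le K^{C\delta}$, and hence $A\ge K^{-C\delta}$, for all $s\le T$ up to and including the time $\varsigma$. For small $\delta$, this shows that $\varsigma$ is not reached. At $s=T$ we obtain
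\[
K^{-C\delta}\le K^{-U(a)+C\delta}\,\nu_{t_K}([a-\delta,a+\delta])+K^{-3}N_{t_K}.
\]
As $\delta$ is arbitrary, \eqref{eq:lower} follows.

\subsubsection*{Convergence of the population size}
By \eqref{eq:upper}, and \eqref{eq:lower} at $\bar x$, the measure $\nu_t/N_t$ concentrates at $\bar x$ at late times. Let $\hat r$ be the average of $b+pG_K(\R)-d$ under this measure. For every $\alpha>0$, we have $|\hat r-\bar\rho|\le\alpha$ and $N_t\ge\sqrt K$ at late times. Let $Y=(K/N-1/\bar\rho)^2$. A direct computation gives, for $\alpha$ small and $K$ large,
\[
\cL Y=2\Big(\frac KN-\frac1{\bar\rho}\Big)\Big(1-\hat r\frac KN\Big)+O\Big(\frac{1+Y}N\Big)\le-\bar\rho Y+C\alpha .
\]
We apply \eqref{eq:mean} from time $t_K-(3/\bar\rho)\log K$, at which $Y=O(K^2)$. Outside an event of vanishing probability, $Y_{t_K}$ has expectation at most $o(1)+C\alpha/\bar\rho$. Since $\alpha$ is arbitrary, $N_{t_K}/K\to\bar\rho$ in probability. \qed

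\section*{Appendix A}

\textbf{Proof of Lemma \ref{lem:apriori}.} For $K$ large, each individual gives birth at rate at most $\bar b$. All the functionals below decrease at a death, so additional deaths do not affect the bounds.

(a) By Jensen's inequality, $y(t)=\Esp N_t$ satisfies $y'\le\bar by-y^2/K$. Hence $y(t)\le K(\bar b+1/t)$.

(b) Take $n\ge2\bar b$ such that $N_0\le nK$, and let $Y=(3/2)^{N-nK}$. If $N\ge nK$, then $\cL Y\le NY(\bar b/2-n/3)\le0$. Otherwise $\cL Y\le\bar bnK$. By \eqref{eq:max}, the probability that $N$ reaches $2nK$ before time $\exp(K^\gamma)$ is at most $(1+\bar bnK\exp(K^\gamma))(2/3)^{nK}$.

(c) Choose $X_0>|x_0|$ and $\eta>0$ such that $r\le-3\eta$ outside $[-X_0,X_0]$. For $X$ large, there is a regular $\Psi$ with values in $[-4,0]$, equal to $-4$ on $[-X_0,X_0]$ and to $0$ outside $[-X,X]$, such that $h(\Psi')\le\eta$. By \eqref{eq:linear}, $\cL Z[\Psi]\le-\eta Z[\Psi]+O(K^{-3})$ as long as $N=O(K)$. Take $T_0=4/\eta$. By \eqref{eq:max}, w.h.p.\ $Z[\Psi]<1$ for all $s\in[T_0,T]$, and then no individual lies outside $[-X,X]$. \qed\\

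\noindent\textbf{Proof of Lemma \ref{lem:ratio}.} Consider a birth or a death at $z$, and set $u=K^{\Psi(s,z)}/B$ and $v=K^{\Phi(s,z)}/A$. The relative change of $(B/A)^\theta$ is
\[
(1\pm u)^\theta(1\pm v)^{-\theta}-1=\pm\theta(u-v)+o(1)\,\theta(u+v),
\]
because $\theta u$ and $\theta v$ are $o(1)$. If $\theta=1$, the left-hand side equals $\pm(u-v)/(1\pm v)$, and only $v=o(1)$ is needed. The terms $\pm\theta(u-v)$ and the motion between jumps contribute $\theta(\cL B/B-\cL A/A)$, which is given by \eqref{eq:linear}. By \eqref{eq:mgf}, the integral of $u+v$ against the jump rates is at most $C+\pi^\Psi(d)+\pi^\Phi(d)$. This proves the first inequality. The second one is obtained in the same way, with $B$ replaced by a constant and $u=0$. \qed

\section*{Appendix B}

\textbf{Proof of Corollary \ref{cor:concave}.} For $q\in(0,q_*)$, we have $q_\rho(x)>q$ if and only if $x>x_{\rho-h(q)}$. Hence
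\[
V(\rho)=\int_0^{q_*}\big(x_{\rho+\kappa}-x_{\rho-h(q)}\big)\,dq .
\]
The map $\rho\mapsto x_\rho$ is increasing and strictly convex, and $-h(q)<\kappa$. So $V$ is strictly increasing, and $V_*=V(0)$.

As $c$ increases, so does $q_*$, and we have $\partial_c\kappa=q_*$ and $\partial_c(-h(q))=q$. For $q\in(0,q_*)$, the interval $[-h(q),\kappa]$ therefore moves to the right and becomes longer. By convexity, $V(0)$ is strictly increasing in $c$. Moreover, $V(0)\le q_*|x_0|\to0$ as $c\to0$. This gives the existence of $c_{\rm ext}$. In the quadratic case $x_\rho=-\sqrt{(r_0-\rho)/k}$, and the remaining statements follow. \qed

\end{document}
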